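# A short proof of the Alexander–Biskup–Chayes phase diagram for dilute solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexander, Biskup and Chayes determined the large deviations and the phase diagram of an Ising model of salt water in which the salt concentration and the field are of order $1/L$. We give a shorter, self-contained proof of all four of their main theorems under the same hypotheses. One elementary inequality removes the salt. Both phase diagrams then follow from a single minimization problem on $[0,1]$, which has at most one stationary minimizer.

## 1. Statements and previous work

### The model

Fix $d\ge2$, $J>J_c(d)$ and $\kappa>0$, and put $\alpha=(d-1)/d$. Let $m_*\in(0,1)$ be the spontaneous magnetization of the Ising model at coupling $J$. Let $W$ be the Wulff shape of volume one, which is a convex body, and put $W_L=\mathbb Z^d\cap LW$.

Each site $i\in W_L$ carries a spin $\sigma_i=\pm1$ (liquid or ice) and a salt variable $S_i\in\{0,1\}$. Write $M=\sum_{i\in W_L}\sigma_i$. The probability measure $P_L^{\pm,c,h}$ has boundary spins $\pm1$, is supported on $\sum_iS_i=\lfloor c|W_L|\rfloor$, and has weights proportional to
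$$\exp\Big(J\sum_{\langle i,j\rangle}\sigma_i\sigma_j+hM-\kappa\sum_iS_i\frac{1-\sigma_i}2\Big).$$
Let $\mathbb P_L^\pm$ be the ordinary zero-field Ising measure in $W_L$.

The hypothesis of [2], called Assumption A there, concerns only the salt-free model. It has two parts.

**(A1)** There are functions $\mathscr M_\pm:[-m_*,m_*]\to[0,\infty)$ such that, for $|m|\le m_*$,
$$\lim_{\epsilon\downarrow0}\lim_{L\to\infty}L^{1-d}\log\mathbb P_L^\pm\big(|M-mL^d|\le\epsilon L^d\big)=-\mathscr M_\pm(m).$$

**(A2)** For some $w>0$, $\ \mathscr M_\pm(m)=w\big(\frac{m_*\mp m}{2m_*}\big)^\alpha$.

As usual, such a double limit means that the $\liminf$ and the $\limsup$ in $L$ have the stated limit as $\epsilon\downarrow0$. The remark in Section 2 covers the literal reading too.

For $b\in\mathbb R$, $\xi\ge0$ and $|m|\le m_*$, define
$$Q^\pm_{b,\xi}(m)=-bm-\xi g(m)+\mathscr M_\pm(m),\qquad g(m)=\log\Big(\frac{1-m}2+e^\kappa\,\frac{1+m}2\Big).$$
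In [2], $Q^\pm_{b,\xi}$ is first defined by optimizing over the fraction $\theta$ of salt in the liquid. The definitions agree because, by concavity of the logarithm,
$$g(m)=\max_{0\le\theta\le1}\Big[\theta\log\frac{e^\kappa(1+m)}{2\theta}+(1-\theta)\log\frac{1-m}{2(1-\theta)}\Big].$$

### The theorems

**Theorem 1** ([2, Theorems 2.1 and 2.4]). *Assume (A1). Let $c_L\ge0$, $Lc_L\to\xi$ and $Lh_L\to b$, with $\xi$ and $b$ finite. Let $\rho_L^\pm$ be the law of $M/L^d$ under $P_L^{\pm,c_L,h_L}$.*

*(i) For $|m|\le m_*$,*
$$\lim_{\epsilon\downarrow0}\lim_{L\to\infty}L^{1-d}\log\rho_L^\pm([m-\epsilon,m+\epsilon])=-Q^\pm_{b,\xi}(m)+\inf Q^\pm_{b,\xi}.$$

*(ii) The spin marginal of $P_L^{\pm,c_L,h_L}$ is $\int\rho_L^\pm(dm)\,\mathbb P_L^\pm(\,\cdot\mid M=\lfloor mL^d\rfloor)$.*

*(iii) Every weak subsequential limit of $\rho_L^\pm$ is concentrated on the minimizers of $Q^\pm_{b,\xi}$. If the minimizer is unique, $\rho_L^\pm$ converges to the Dirac mass there.*

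Write $\phi[x,y]=(\phi(y)-\phi(x))/(y-x)$ and $\phi[x,x]=\phi'(x)$. Put
$$\omega=\frac w{2m_*},\quad D=g[-m_*,m_*],\quad \xi_1=\frac{\omega}{d\,(D-g'(m_*))},\quad \xi_2=-\frac{(d-1)w}{(2m_*d)^2g''(m_*)}.$$

**Theorem 2** (parts (i)–(iv) are [2, Theorems 2.2 and 2.3]). *Let $\mathscr M_\pm$ be as in (A2). For each boundary condition there are a number $\xi_{\rm t}\in(0,\infty)$ and continuous, strictly decreasing functions $b_1\ge b_2$ on $[0,\infty)$ with the following properties.*

*(i) $b_1(\xi)=b_2(\xi)$ if and only if $\xi\le\xi_{\rm t}$. The common value is then $\mp\omega-\xi D$.*

*(ii) For $b\ne b_1(\xi),b_2(\xi)$, the function $Q^\pm_{b,\xi}$ has a unique minimizer $m_\pm(b,\xi)$. It equals $m_*$ for $b>b_1$ and $-m_*$ for $b<b_2$. In between, it lies in $(-m_*,m_*)$, is continuous, and is strictly increasing in $b$. On the two curves, the minimizers are exactly the one-sided limits of $b\mapsto m_\pm(b,\xi)$, except at the triple point in (iv)(b).*

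*(iii) **Plus boundary condition.** We have $\xi_{\rm t}=\omega/[d\,(g'(-m_*)-D)]$, and $b_2(\xi)=-\alpha\omega-\xi g'(-m_*)$ for $\xi\ge\xi_{\rm t}$. The function $b_1$ is $C^1$ on $[0,\infty)$ and strictly convex on $[\xi_{\rm t},\infty)$, and $b_1'(\xi)\to-g'(m_*)$ as $\xi\to\infty$. The minimizer jumps at $b_1(\xi)$ for every $\xi$. It is continuous at $b_2(\xi)$ for $\xi>\xi_{\rm t}$.*

*(iv) **Minus boundary condition.** Put $\xi_{\rm u}=\max(\xi_1,\xi_2)$. The function $b_2$ is strictly concave on $[\xi_{\rm t},\infty)$, and $b_2'(\xi)\to-g'(-m_*)$ as $\xi\to\infty$. The function $b_1$ is strictly convex on $(\xi_{\rm t},\xi_{\rm u})$ and equals $\alpha\omega-\xi g'(m_*)$ for $\xi\ge\xi_{\rm u}$. The minimizer jumps at $b_2(\xi)$ for every $\xi$. For $\xi>\xi_{\rm t}$, it jumps at $b_1(\xi)$ if $\xi<\xi_{\rm u}$ and is continuous there if $\xi\ge\xi_{\rm u}$. Moreover:*

- *(a) If $\xi_1\ge\xi_2$, then $\xi_{\rm t}=\xi_{\rm u}=\xi_1$ and $b_2$ is $C^1$ on $[0,\infty)$.*
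- *(b) If $\xi_1<\xi_2$, then $\xi_{\rm t}<\xi_1<\xi_{\rm u}$. At $\xi=\xi_{\rm t}$, $b=b_1(\xi_{\rm t})$, there are exactly three minimizers, $-m_*<m_0<m_*$. Both curves have a corner there, with $b_1'(\xi_{\rm t}+)=-g[m_0,m_*]$ and $b_2'(\xi_{\rm t}+)=-g[-m_*,m_0]$.*

*(v) Case (b) occurs if and only if $m_*\tanh(\kappa/2)>r_d/(2-r_d)$, where $r_d$ is the unique root in $(0,1)$ of $-\log(1-r)-r=r^2/\alpha$.*

These statements correct two small slips in [2]. First, $\rho_L^\pm$ is not supported on $[-m_*,m_*]$ for finite $L$. Second, when $\xi_{\rm u}=\xi_{\rm t}$, Theorem 2.3(5) there asserts both continuity and a jump at the point where the curves separate. There is a jump.

### What is known and what is new

The model was introduced in [1]. The competition between a boundary condition and a field of order $1/L$ in the salt-free planar model was analysed by Schonmann and Shlosman [6]. The only previous proof of the theorems above that I know of is the one in [2].

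That proof obtains Theorem 1 from Stirling estimates for a two-variable entropy, a joint large deviation principle for $(m,\theta)$, and the volume-order large deviation principle quoted from [1]. It treats the phase diagram in three cases: plus, minus with $\xi_1\ge\xi_2$, and minus with $\xi_1<\xi_2$. The regularity of the curves comes from implicit differentiation of their contact points, together with the monotonicity and limits of those points.

The present proof makes three simplifications.

1. Inequality (1) below replaces the entropy estimates and the joint large deviation principle. A Chernoff bound replaces the volume-order principle.
2. One formula, (7), lists all minimizers for both boundary conditions and all parameters. The jumps and the triple point are read off from it.
3. The phase boundaries are written as envelopes of affine functions. Their continuity, monotonicity and convexity or concavity are then automatic. The contact points need only be continuous, so we never differentiate them.

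The one-parameter criterion (v) is a small by-product.

The supporting-line picture, the bound on the number of inflection points, and the roles of $\xi_1$ and $\xi_2$ come from [2] and are reproved here. We also use the standard arguments behind Varadhan's lemma [3] and the envelope theorem [5], both written out in full.

The only outside input is the usual monotonicity of the Ising model [4, Chapter 3]. The expectation $\langle\sigma_i\rangle^\pm_{\Lambda,h}$ is nondecreasing in the field and in the boundary condition. Also, $\langle\sigma_i\rangle^+_{\Lambda,h}$ is nonincreasing in $\Lambda$, and $\langle\sigma_0\rangle^+_{\Lambda,0}\downarrow m_*$ as $\Lambda\uparrow\mathbb Z^d$.

## 2. Proof of Theorem 1

We drop the superscript $\pm$ and put $n=L^{d-1}$, $V=|W_L|$, $N=\lfloor c_LV\rfloor$ and $X=M/L^d$. Then $V/L^d\to1$ and $N/n\to\xi$. Throughout, $L$ is large, so $|X|\le2$.

**Summing out the salt.** Let $u_i=e^{\kappa(1+\sigma_i)/2}$ and $U=\sum_iu_i=Ve^{g(M/V)}\ge V$. Up to a factor independent of $\sigma$, the sum of the salt weights is
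$$T=\sum_{i_1,\dots,i_N\text{ distinct}}u_{i_1}\cdots u_{i_N}.$$
This depends on $\sigma$ only through $M$, as does $e^{h_LM}$. That proves (ii).

Choose the indices one at a time. At each stage the excluded sites have total weight at most $Ne^\kappa$, so
$$(U-Ne^\kappa)^N\le T\le U^N.\tag{1}$$
Hence $\log T=N\log V+Ng(M/V)+O(N^2/V)$ uniformly in $\sigma$, and $N^2/V=o(n)$.

Extend $g$ continuously from $[-1,1]$ to $\mathbb R$ and put $F(m)=bm+\xi g(m)$. We have shown that, uniformly in Borel sets $A$,
$$\rho_L(A)=e^{o(n)}\,\frac{\nu_L(A)}{\nu_L(\mathbb R)},\qquad\text{where }\ \nu_L(A)=\mathbb E_L\big(e^{nF(X)};\,X\in A\big).\tag{2}$$

**Magnetizations outside $[-m_*,m_*]$.** Given $\delta>0$, choose a box $B\ni0$ and then $\lambda>0$ such that $\langle\sigma_0\rangle^+_{B,\lambda}<m_*+\delta$. All but $o(L^d)$ sites $i\in W_L$ satisfy $i+B\subset W_L$. By monotonicity, for either boundary condition,
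$$\log\mathbb E_Le^{\lambda M}=\int_0^\lambda\langle M\rangle^\pm_{W_L,h}\,dh\le\lambda\,(m_*+\delta+o(1))L^d.$$
Markov's inequality gives $\mathbb P_L(X\ge m_*+2\delta)\le e^{-(\lambda\delta-o(1))L^d}$. Flipping all spins gives the same bound for $-X$. Thus (A1) holds for all real $m$ if we set $\mathscr M=Q=+\infty$ outside $[-m_*,m_*]$.

**Laplace's method.** Since $F$ is continuous, it follows that for every real $m$,
$$\lim_{\epsilon\downarrow0}\lim_{L\to\infty}n^{-1}\log\nu_L([m-\epsilon,m+\epsilon])=F(m)-\mathscr M(m)=-Q(m).\tag{3}$$
Let $q=\inf Q$, which is finite. By (3), $\liminf n^{-1}\log\nu_L(\mathbb R)\ge-q$. Also by (3), given $\delta>0$, every point has a neighbourhood of $\nu_L$-mass at most $e^{-n(q-\delta)}$ for large $L$. Finitely many of these cover $[-2,2]$. Hence $n^{-1}\log\nu_L(\mathbb R)\to-q$.

Now (2) and (3) give (i), in fact for all real $m$. In particular, every non-minimizer has an open neighbourhood whose $\rho_L$-mass tends to zero. Since the $\rho_L$ are supported in $[-2,2]$, (iii) follows. ∎

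*Remark.* If the inner limits in (A1) exist for all $m$ and $\epsilon$, then so do those in (i). Indeed, $[m-\epsilon,m+\epsilon]$ is a finite union of arbitrarily short closed intervals centred in $[-m_*,m_*]$, together with a set at positive distance from $[-m_*,m_*]$. The latter set is negligible by the tail bound. On each short interval, the upper and lower exponential rates of $\nu_L$ differ by at most the oscillation of $F$ there. So the two rates of the union differ by an arbitrarily small amount.

## 3. Proof of Theorem 2

### One problem for both boundary conditions

Let $x\in[0,1]$ be the volume fraction of the droplet, so that the magnetization is $m(x)=\pm m_*(1-2x)$. Then
$$G(x):=g(m(x))-g(m(0))=\log(1+ax),$$
where $-1<a<0$ for the plus boundary condition and $a>0$ for the minus one. In both cases $G$ is smooth and strictly concave on $[0,1]$.

Put $s=\xi/w$ and $p=\mp b/\omega$. Then $[Q(m(x))-Q(m(0))]/w$ equals
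$$f(x)=E_s(x)-px,\qquad\text{where }\ E_s(x)=x^\alpha-sG(x).$$
We minimize $f$ over $[0,1]$, for $s\ge0$ and $p\in\mathbb R$. Steps 1–5 do not use the sign of $a$.

Define
$$p_0(s)=\inf_{0<x\le1}E_s[0,x],\qquad p_1(s)=\sup_{0\le x\le1}E_s[1,x].\tag{4}$$
These are finite envelopes of affine functions of $s$ with bounded slopes. So both are Lipschitz, $p_0$ is concave, and $p_1$ is convex. Also $p_0(s)\le E_s(1)\le p_1(s)$. Directly from (4),
$$0\text{ minimizes }f\iff p\le p_0(s),\qquad 1\text{ minimizes }f\iff p\ge p_1(s).\tag{5}$$
In each case, strict inequality makes that endpoint the only minimizer.

We shall need the positive constants
$$s_1=\frac{1-\alpha}{G(1)-G'(1)},\qquad s_2=\frac{\alpha(1-\alpha)}{-G''(1)},\qquad s_{\rm u}=\max(s_1,s_2).$$
They are chosen so that $E_s'(1)-E_s(1)$ has the sign of $s-s_1$, and $E_s''(1)$ has the sign of $s-s_2$.

Call $z\in(0,1]$ a **well** if it is a global minimizer of $f$ and $f'(z)=0$. Every interior minimizer is a well. Allowing $z=1$ is what lets us treat all cases together.

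### Step 1. There is at most one well

The second derivative $E_s''(x)=sa^2(1+ax)^{-2}-\alpha(1-\alpha)x^{\alpha-2}$ has the sign of
$$|a|\sqrt s\;x^{1-\alpha/2}-\sqrt{\alpha(1-\alpha)}\,(1+ax).$$
This function is negative at $0$. It is strictly concave if $s>0$ and negative throughout if $s=0$. Therefore $I_s=\{x\in(0,1]:E_s''(x)\ge0\}$ is a closed interval, possibly empty or a single point, on which $E_s'$ is strictly increasing.

A well satisfies $f''(z)\ge0$ by Taylor's formula, also when $z=1$. So it solves $E_s'(z)=p$ in $I_s$. Hence it is unique, and for fixed $s$ it is strictly increasing in $p$.

### Step 2. Where the curves separate

Take $p=E_s(1)$, the slope of the chord. Then $f(0)=f(1)=0$ and
$$f(x)=(x^\alpha-x)-s\,(G(x)-xG(1)).$$
So the endpoints minimize $f$ if and only if
$$s\le s_{\rm t}:=\inf_{0<x<1}\frac{x^\alpha-x}{G(x)-xG(1)}.$$
The ratio is positive and continuous. It tends to $\infty$ at $0$ and to $s_1$ at $1$. Thus $0<s_{\rm t}\le s_1$, and (5) gives
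$$p_0(s)=p_1(s)=1-sG(1)\ \text{ for }s\le s_{\rm t},\qquad p_0(s)<p_1(s)\ \text{ for }s>s_{\rm t}.\tag{6}$$
For $s<s_{\rm t}$, the graph of $E_s$ lies strictly above its chord on $(0,1)$. In that case there is no interior minimizer for any $p$.

### Step 3. All minimizers

Let $C=\{(s,p):s\ge s_{\rm t},\ p_0(s)\le p\le p_1(s)\}$. Outside $C$ there is no interior minimizer. By (6), $C$ is the closure of the region $p_0(s)<p<p_1(s)$. In that region neither endpoint minimizes $f$, so a well exists.

Take a convergent sequence of parameters $(s,p)$ that have wells $z$. The wells stay away from $0$, because $\alpha z^{\alpha-1}=p+sG'(z)$ is bounded. Every limit point of them is therefore a well for the limiting parameters. So a well $z(s,p)$ exists throughout $C$, and by uniqueness it is continuous on $C$. We obtain
$$\operatorname{argmin}f=\{0\ \text{ if }p\le p_0(s)\}\ \cup\ \{z(s,p)\ \text{ if }(s,p)\in C\}\ \cup\ \{1\ \text{ if }p\ge p_1(s)\}.\tag{7}$$

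### Step 4. When the well is at $1$

Take $p=E_s'(1)$, the slope of the tangent at $1$. We claim that $1$ minimizes $f$ if and only if $s\ge s_{\rm u}$.

The conditions $f(0)\ge f(1)$ and $f''(1)\ge0$ are necessary, and they say precisely that $s\ge s_1$ and $s\ge s_2$. Conversely, suppose both hold. Then $I_s=[y,1]$ for some $y\in(0,1]$. On $[y,1]$ we have $f\ge f(1)$, by convexity and $f'(1)=0$. On $[0,y]$ the function $f$ is concave and is at least $f(1)$ at both ends. This proves the claim.

Since $p_1(s)\ge E_s'(1)$ by (4), the claim and (5) show that, on $C$,
$$z(s,p)=1\iff s\ge s_{\rm u}\text{ and }p=p_1(s),\tag{8}$$
and that
$$p_1(s)=E_s'(1)=\alpha-sG'(1)\quad\text{for }s\ge s_{\rm u}.\tag{9}$$

At $s=s_1$ the tangent at $1$ is the chord, so Step 2 and the claim concern the same function $f$. Comparing them gives $s_1\le s_{\rm t}\iff s_1\ge s_{\rm u}$. Hence
$$s_{\rm t}=s_1=s_{\rm u}\ \text{ if }s_1\ge s_2,\qquad s_{\rm t}<s_1<s_{\rm u}\ \text{ if }s_1<s_2.\tag{10}$$

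### Step 5. The shape of the curves

For $k\in\{0,1\}$ and $s\ge s_{\rm t}$, put $z_k(s)=z(s,p_k(s))$. This is continuous in $s$. At $p=p_k(s)$, both $k$ and the well minimize $f$, so
$$p_k(s)=E_s[k,z_k(s)]=E_s'(z_k(s)).\tag{11}$$
Using $z_0(s)$ as a trial point in (4) gives
$$p_0(s')\le p_0(s)-(s'-s)\,G[0,z_0(s)].$$
For $k=1$ the same holds with the inequality reversed. Interchanging $s,s'\ge s_{\rm t}$, we see that $p_k[s,s']$ lies between $-G[k,z_k(s)]$ and $-G[k,z_k(s')]$. Thus $p_k$ is $C^1$ on $[s_{\rm t},\infty)$, with
$$p_k'(s)=-G[k,z_k(s)].\tag{12}$$
At $s_{\rm t}$ this is the right derivative. On $[0,s_{\rm t})$ the derivative is $-G[0,1]$, by (6).

Suppose $p_k$ were affine on an interval where $z_k\ne k$. Since $G[k,\cdot]$ is strictly decreasing, (12) would make $z_k$ a constant $z$ there. Then (11) would give $p_k'=-G'(z)\ne-G[k,z]$, contradicting (12). Now $z_0>0$ always, and $z_1<1$ for $s<s_{\rm u}$ by (8). So $p_0$ is strictly concave on $[s_{\rm t},\infty)$ and $p_1$ is strictly convex on $(s_{\rm t},s_{\rm u})$.

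Finally, as $s\to\infty$,
$$\frac{p_0(s)}s=\inf_{0<x\le1}\Big(\frac{x^{\alpha-1}}s-G[0,x]\Big)\ \downarrow\ \inf_{0<x\le1}\big(-G[0,x]\big)=-G'(0).$$
Since $p_0$ is concave, $p_0'(s)\to-G'(0)$.

### Reading off the theorem

**Jumps and corners.** By (7), the minimizer is unique off the two curves, and it behaves as follows as $p$ increases.

- For $s>s_{\rm t}$, it jumps at $p_0(s)$ from $0$ to $z_0(s)\in(0,1)$. It then increases strictly and continuously to $z_1(s)$, and equals $1$ beyond $p_1(s)$. By (8), there is a second jump exactly when $s<s_{\rm u}$.
- For $s\le s_{\rm t}$, it jumps from $0$ to $1$.

The only point listed in (7) that can differ from these one-sided limits is $z_*=z_0(s_{\rm t})=z_1(s_{\rm t})$. By (8), (10) and (12):

- If $s_1\ge s_2$, then $z_*=1$. The one-sided derivatives of $p_0$ at $s_{\rm t}$ agree, so $p_0$ is $C^1$ on $[0,\infty)$.
- If $s_1<s_2$, then $z_*\in(0,1)$ is a third minimizer. Both curves have a corner at $s_{\rm t}$, because $G[0,z_*]>G[0,1]>G[1,z_*]$.

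**Which alternative occurs.** Put $r=G'(1)=a/(1+a)<1$. Then $G(1)=-\log(1-r)$ and $G''(1)=-r^2$, so
$$\frac{s_2}{s_1}=\alpha\,\frac{-\log(1-r)-r}{r^2}=\alpha\int_0^1\frac{y\,dy}{1-ry}.$$
The last expression is continuous and strictly increasing in $r$. It equals $\alpha/2<1$ at $r=0$ and diverges as $r\uparrow1$. Hence $s_1<s_2$ if and only if $r>r_d$.

For the plus boundary condition $r<0$, so the first alternative always holds and $s_{\rm t}=s_{\rm u}=s_1$. For the minus boundary condition,
$$r=2m_*g'(m_*)=\frac{2m_*\tanh(\kappa/2)}{1+m_*\tanh(\kappa/2)},$$
so $r>r_d$ is the inequality in (v).

**The original variables.** Set $\xi_{\rm t}=ws_{\rm t}$ and $m_0=m(z_*)$, and define $b_1,b_2$ by the first two rows of the table. The other rows follow from $G[x,y]=\mp2m_*\,g[m(x),m(y)]$.

| | plus | minus |
|---|---|---|
| $b_1(\xi)$ | $-\omega\,p_0(\xi/w)$ | $\omega\,p_1(\xi/w)$ |
| $b_2(\xi)$ | $-\omega\,p_1(\xi/w)$ | $\omega\,p_0(\xi/w)$ |
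| $G(1)$ | $-2m_*D$ | $2m_*D$ |
| $G'(1)$ | $-2m_*g'(-m_*)$ | $2m_*g'(m_*)$ |
| $ws_1$ | $\omega/[d\,(g'(-m_*)-D)]$ | $\xi_1$ |

In the minus case we also have $G''(1)=(2m_*)^2g''(m_*)$, so $ws_2=\xi_2$ and $ws_{\rm u}=\xi_{\rm u}$.

For either sign, a slope $-G[x,y]$ in the $(s,p)$-plane becomes the slope $-g[m(x),m(y)]$ in the $(\xi,b)$-plane. All such slopes are at most $-g'(m_*)<0$, so (4) shows that $b_1$ and $b_2$ are strictly decreasing.

Part (i) is (6). Part (ii) and the assertions about jumps, corners and $C^1$ regularity are those just read off from (7). The linear pieces in (iii) and (iv) are (9), and the ordering of the thresholds is (10). Strict convexity, strict concavity and the limiting slopes, both at $\xi_{\rm t}$ and at infinity, are Step 5. ∎
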